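\documentclass[10pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Augmented $\ell_1$ Models and the Threshold Density of Boolean Functions}
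\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the number of monomials needed by a real polynomial whose sign on $\{-1,1\}^n$ is a given Boolean function. O'Donnell and Servedio conjectured in 2003 that, for large $n$, half of the $2^n$ monomials are always enough. We prove the conjecture: for large $n$, \emph{every} Boolean function is the sign of a polynomial with at most $0.45\cdot 2^n$ monomials, and almost every one needs at most $0.25\cdot 2^n$. The best earlier constants known to us are $0.75$ and $0.617$, respectively, and neither can be lowered below $0.11$. Both bounds hold for every orthonormal basis with sufficiently small entries. For monomials, the coefficients can be taken to be integers of total size $O(2^n)$, which is the optimal order. The proof uses a shrinkage iteration whose fixed points solve an $\ell_1$ model with an added quadratic term, like that of Lai and Yin. We show that this iteration converges linearly in the limit of small entries, at an explicit rate that does not depend on the Boolean function.
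\end{abstract}

\section{Introduction}
Representations of Boolean functions by signs of polynomials are used in circuit complexity, learning theory, and the study of neural networks \cite{Bruck,Saks}. A multilinear polynomial $p$ \emph{sign-represents} $f:\{-1,1\}^n\to\{-1,1\}$ if $f(x)p(x)>0$ for all $x$. The \emph{threshold density} of $f$ is the least number of monomials in such a polynomial. The basic extremal question is how large this number can be.

The question is one of sparse optimization. For an orthogonal matrix $\vU\in\RR^{N\times N}$ and a vector $\vf\in\{-1,1\}^N$, consider
\begin{equation}\label{P0}
\min_{\vc}\{\|\vc\|_0:\ f_i(\vU\vc)_i\ge 1,\ i=1,\ldots,N\},
\end{equation}
where $\|\vc\|_0$ counts the nonzero entries of $\vc$. Threshold density is the case where $N=2^n$ and $\vU$ is the Walsh--Hadamard matrix, whose columns are the monomials divided by $\sqrt N$. The usual convex substitute for \eqref{P0} is
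\begin{equation}\label{P1}
\min_{\vc}\{\|\vc\|_1:\ f_i(\vU\vc)_i\ge 1,\ i=1,\ldots,N\}.
\end{equation}
We work instead with weighted versions of the \emph{augmented} model
\begin{equation}\label{P2}
\min_{\vc}\Big\{\|\vc\|_1+\frac1{2\alpha}\|\vc\|_2^2-\vs^\top\vc:\ f_i(\vU\vc)_i\ge 1,\ i=1,\ldots,N\Big\},
\end{equation}
in which $\alpha>0$ and the vector $\vs$ depends on $\vf$.

We now recall what is known and state what this paper adds. A count based on Cover's theorem \cite{Cover} shows that almost every Boolean function has density at least $0.11\cdot2^n$; see the survey of Saks \cite{Saks}. For all functions, Gotsman \cite{Gotsman} gave an upper bound of about $2^n-2^{n/2}$. O'Donnell and Servedio \cite{OS} lowered it to $(1-\Omega(1/n))2^n$, and they conjectured that every function has density at most $\frac12 2^n$ once $n$ is large. Oztop \cite{Oztop} then proved the bound $0.75\cdot2^n$ for all functions, and Amano \cite{Amano} proved $0.617\cdot 2^n$ for almost all functions. We know of no better constants. The value $\frac12$ is a natural barrier: by Cover's theorem, a \emph{fixed} set of $(\frac12-\epsilon)2^n$ monomials represents only a vanishing fraction of all functions.

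Let $\mu:=\max_{i,j}|U_{ij}|$. This paper shows that, whenever $\mu$ is below an absolute constant, the value of \eqref{P0} is at most
$$
0.45\,N\ \text{ for every }\vf\qquad\text{and}\qquad 0.25\,N\ \text{ for all but an $e^{-\Omega(N)}$ fraction of the }\vf.
$$
These are Theorems \ref{thm:all} and \ref{thm:most}. The Walsh--Hadamard matrix has $\mu=2^{-n/2}$, so the conjecture follows (Theorem \ref{thm:bool}). The representing vectors also satisfy $1\le f_i(\vU\vc)_i\le C$ for an absolute constant $C$.

Our choice of shrinkage follows the work of Lai and Yin \cite{LY} on sparse recovery. They showed that, once $\frac1{2\alpha}\|\cdot\|_2^2$ is added to the $\ell_1$ norm, a shrinkage iteration converges globally at an explicit linear rate, because strong convexity of the dual is needed only between certain pairs of points. Our iteration is likewise shown to contract only on the pairs of points that it visits, and its contraction factor is below one exactly when the quadratic term is positive. Hence a bounded number of steps gives any fixed accuracy, and over a bounded number of steps we can count the zeros that shrinkage produces. Unlike \cite{LY}, we do not ask the augmented model to return a solution of the plain model \eqref{P1}.

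Several other ingredients have a history. Removing the linear part of each nonlinearity is the device of orthogonal and vector approximate message passing \cite{MP,RSF,CO}. Convergence through the correlation of consecutive iterates goes back to Bolthausen \cite{Bolt}, and tree expansions of such iterations appear in \cite{BLM}. Gaussian limits are known for structured matrices with random signs \cite{DSL,WZF} and for deterministic delocalized matrices \cite{GJKP}. Our Lemma \ref{lm:graph} is a variant of the bounds for two-edge-connected graphs in \cite{MS,GJKP}. Since $\vf$ is arbitrary, our nonlinearities vary with the coordinate in an arbitrary deterministic way, so we prove the limit theorem that we need. The last step turns a small $\ell_2$ error into a small $\ell_\infty$ error by partial coloring \cite{Spencer,LM}; related sparsification arguments are in \cite{DT,RR}.

\subsection{Organization}
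Section \ref{sc:model} defines the iteration and identifies the augmented model behind it. Section \ref{sc:conv} proves linear convergence and finds the distribution of the iterates. Section \ref{sc:rep} chooses the parameters and derives the density bounds.

\section{Augmented $\ell_1$ models and a shrinkage iteration}\label{sc:model}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi:=1-\Phi$, and $t_+:=\max\{t,0\}$. For a random vector $\vv$, let $\tn{\vv}:=(N^{-1}\EE\|\vv\|_2^2)^{1/2}$.

\begin{definition}
A \emph{rule} is a function $F(z,g)$ on $\RR^2$ such that the $g$-axis splits into finitely many intervals, on each of which $F$ is a Lipschitz function of $z$ alone. We write $F'=\partial F/\partial z$. When no arguments are shown, expectations are taken over independent standard normal $z$ and $g$. A rule is \emph{normalized} if $\EE F=\EE F'=0$ and $\EE F^2=1$.
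\end{definition}

The variable $g$ lets a rule make finitely many random choices. Integration by parts gives $\EE F'=\EE[zF]$.

\textbf{The iteration}: Let $d_1,d_2>0$. Give each row $i$ of $\vU$ a rule $X_i$ and each column $j$ a rule $Y_j$ such that
\begin{equation}\label{balance}
\EE X_i'=d_1,\qquad \EE Y_j'=d_2,\qquad \Var X_i=\Var Y_j=d_1^2+d_2^2.
\end{equation}
With $a_i:=\EE X_i$ and $\hat a_j:=\EE Y_j$, this says that
\begin{equation}\label{split}
X_i=a_i+d_1z+d_2F_i,\qquad Y_j=\hat a_j+d_2z+d_1G_j
\end{equation}
for normalized rules $F_i$ and $G_j$. Draw independent standard normal vectors $\vz^{(0)},\vw^{(0)},\vg,\vh\in\RR^N$ and iterate
\begin{equation}\label{iter}
\vz^{(k+1)}\gets\vU\,G(\vw^{(k)},\vh),\qquad \vw^{(k+1)}\gets\vU^\top F(\vz^{(k)},\vg),
\end{equation}
where rules act coordinatewise. From \eqref{split} and \eqref{iter},
\begin{equation}\label{resid}
X(\vz^{(k)},\vg)-\vU\,Y(\vw^{(k)},\vh)=(\va-\vU\hat\va)+d_1(\vz^{(k)}-\vz^{(k+1)})+d_2\vU(\vw^{(k+1)}-\vw^{(k)}).
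\end{equation}
We will make $X_i$ have the sign $f_i$ and make $Y_j$ vanish often. When the right-hand side of \eqref{resid} is small, $Y(\vw^{(k)},\vh)$ is then a sparse approximate representation of $\vf$.

\textbf{Clipped shrinkage}: For $-\infty\le l\le r<u\le\infty$ with $r$ finite, let
$$
S(z):=(z-r)_+-(z-u)_+-(l-z)_+ .
$$
The choice $(l,r,u)=(-t,t,\infty)$ is ordinary soft thresholding, and $(0,0,\infty)$ is the identity. Put $J_1(t):=\EE(z-t)_+=\phi(t)-t\bar\Phi(t)$ and $J_2(t):=\EE(z-t)_+^2=\bar\Phi(t)-tJ_1(t)$, both zero at $t=\infty$. Then
\begin{equation}\label{mom}
\begin{aligned}
q:=\EE S'=\EE (S')^2&=\bar\Phi(r)-\bar\Phi(u)+\bar\Phi(-l),& \EE S&=J_1(r)-J_1(u)-J_1(-l),\\
\PP(S\ne0)&=\bar\Phi(r)+\bar\Phi(-l),& \EE S^2&=J_2(r)-J_2(u)-2(u-r)J_1(u)+J_2(-l).
\end{aligned}
\end{equation}
Our row and column rules have the form
\begin{equation}\label{rules}
X_i=f_i\big((f_iz+\theta)_++\xi_i\big),\qquad Y_j=\frac{d_2}{q_j}S_j(z)+\zeta_j,
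\end{equation}
where $\xi_i>0$, $\zeta_j$, and the clipped shrinkage $S_j$ with its value $q_j$ may depend on $g$. These rules have $\EE X_i'=\EE(X_i')^2=\Phi(\theta)$, so $d_1=\Phi(\theta)$. If always $q_j\ge q_0$, then $\EE(Y_j')^2\le d_2^2/q_0$, and therefore
\begin{equation}\label{lam}
\EE(F_i')^2=\lambda_1:=\frac{d_1(1-d_1)}{d_2^2},\qquad
\EE(G_j')^2\le\lambda_2:=\frac{d_2^2}{d_1^2}\Big(\frac1{q_0}-1\Big).
\end{equation}
The product $\lambda_1\lambda_2$ will be the contraction factor. It satisfies
\begin{equation}\label{factor}
\lambda_1\lambda_2=1-\frac{d_1+q_0-1}{d_1q_0}.
\end{equation}

\textbf{The augmented model}: Fix $\vg$ and $\vh$, assume $\va=\vU\hat\va$, and let $(\vz,\vw)$ be a fixed point of \eqref{iter}. The vector $\vc:=Y(\vw,\vh)$ obeys
\begin{equation}\label{fix}
\vU\vc=X(\vz,\vg)=\va+d_1\vz+d_2\vU\vw.
\end{equation}
The rule $X_i$ projects $z_i+f_i(\theta+\xi_i)$ onto the half-line $\{y:f_iy\ge\xi_i\}$. So, up to a constant vector, $\vz-\vU\vc$ lies in the normal cone of these constraints at $\vU\vc$. Similarly, $d_2w_j-q_jc_j$ is, up to a constant, a subgradient at $c_j$ of a function $t_j|\cdot-\zeta_j|$ restricted to an interval $I_j$, with $t_j\ge0$. After these substitutions, \eqref{fix} is the first-order condition of
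\begin{equation}\label{P3}
\min_{\vc}\Big\{\sum_j\Big(t_j|c_j-\zeta_j|+\frac{c_j^2}{2\alpha_j}\Big)-\vs^\top\vc:\ f_i(\vU\vc)_i\ge\xi_i,\ c_j\in I_j\Big\},\qquad \frac1{\alpha_j}=d_1+q_j-1,
\end{equation}
where $\vs$ collects the constants. This is a weighted form of \eqref{P2}. The numerator in \eqref{factor} is the lower bound on the $1/\alpha_j$, so it is the quadratic term that makes the factor smaller than one. The proofs below use only \eqref{balance}--\eqref{factor}.

\section{Global Linear Convergence}\label{sc:conv}
In this section the rules $F_i$ and $G_j$ are arbitrary normalized rules. We use the symmetric orthogonal matrix
$$
\vM:=\begin{bmatrix}\mathbf 0&\vU\\ \vU^\top&\mathbf 0\end{bmatrix},
$$
whose entries are at most $\mu$ in magnitude.

\subsection{Preliminary}
Moments of the iterates will be expanded into sums indexed by graphs. This subsection shows which of those sums are negligible.

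\begin{lemma}\label{lm:graph}
Let $\Gamma=(V,E)$ be a connected multigraph without bridges, loops being allowed, and let $o,o'\in V$, possibly equal. Suppose $|\gamma_v(i)|\le1$ and $|\beta(i,j)|\le 1$ for all $v\in V$ and $1\le i,j\le 2N$. Then
$$
\Big|\sum_{(i_v)\in\{1,\ldots,2N\}^V}\beta(i_o,i_{o'})\prod_{v\in V}\gamma_v(i_v)\prod_{vv'\in E}M_{i_vi_{v'}}\Big|\le 2^{|E|}\cdot 2N.
$$
\end{lemma}
\begin{proof}
If $o=o'$, let $\Gamma_0$ be this single vertex. Otherwise let $\Gamma_0$ be the union of two edge-disjoint paths from $o$ to $o'$, which exist by Menger's theorem. We can grow $\Gamma$ from $\Gamma_0$ by adding \emph{ears}, that is, paths or cycles whose ends are old vertices and whose interior vertices are new. Indeed, take a missing edge at an old vertex and follow a cycle through it until an old vertex is reached again.

Summing over the interior vertices of the last ear leaves a factor $A_{i_vi_{v'}}$, where $v,v'$ are its ends and $A$ has spectral norm at most one. Each $A_{ij}=\langle\ve_i,A\ve_j\rangle$ is an inner product of vectors of norm at most one. Grothendieck's inequality \cite{Pisier} says that such a matrix is $K_G<2$ times a convex combination of matrices $(\sigma_i\sigma_j')$ with $\sigma_i,\sigma_j'=\pm1$. The signs can be absorbed into $\gamma_v$ and $\gamma_{v'}$. Thus each ear is removed at the cost of a factor $2$, and it remains to bound the sum for $\Gamma_0$ by $2N$.

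This is clear if $o=o'$. Otherwise, at each interior vertex shared by the two paths, give the paths separate indices $i,i'$ and insert $\delta_{ii'}=\EE\,\sigma_i\sigma_{i'}$, using new independent random signs. The sum becomes an average of terms $\sum_{i,j}\beta(i,j)A_{ij}A'_{ij}$ in which $A$ and $A'$ have spectral norm at most one. Each term is at most $\|A\|_F\|A'\|_F\le 2N$ in magnitude.
\end{proof}

Let $\vv^{(0)}$ and $\vg$ now be independent standard normal vectors in $\RR^{2N}$. A \emph{branch} is a vector of polynomials in their entries, together with the tree that builds it, defined as follows. The vectors $\vv^{(0)}$ and $\vg$ are branches; they are the two kinds of \emph{leaves}. Let $B^1,\ldots,B^p$ be branches, where either $p\ge2$, or $p=1$ and $B^1$ is a leaf. For any deterministic weights $\gamma_j$,
$$
B_i:=\sum_j M_{ij}\gamma_jB_j^1\cdots B_j^p
$$
is an \emph{inner} branch with children $B^1,\ldots,B^p$. We always regard different occurrences of a branch or leaf as different. By the condition on $p$, different inner branches of a tree have different nonempty sets of leaves.

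Let $H_s$ be the monic Hermite polynomials, so $\EE H_s^2=s!$. Wick ordering $Q\mapsto\wick{Q}$ is the linear map that replaces, in each monomial, the $s$th power of every variable by $H_s$ of that variable. Let $T^1,\ldots,T^L$ be coordinatewise products of branches. Wick's formula \cite[Chapter 3]{Janson} states that
\begin{equation}\label{wick}
\EE\prod_{m=1}^L\wick{T_i^m}=\sum_\pi \mathrm{val}_i(\pi).
\end{equation}
Here $\pi$ runs over the pairings of all the leaves in which paired leaves are of the same kind and lie in different $T^m$. The number $\mathrm{val}_i(\pi)$ is obtained from $\prod_mT_i^m$ by replacing each pair of leaves with the Kronecker delta of their indices. Call $\pi$ \emph{regular} if it maps the leaf set of every inner branch, at any depth, onto the leaf set of another inner branch.

\begin{lemma}\label{lm:reg}
If $\pi$ is not regular, then $\sum_i|\mathrm{val}_i(\pi)|\le C\mu N$, where $C$ depends only on the trees and on a bound for their weights.
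\end{lemma}
\begin{proof}
Form a tree with a root for the index $i$, a vertex for each summation index, and an edge $e_B$ for the factor $\vM$ of each inner branch $B$. Identify vertices that carry paired leaves. This gives a connected multigraph $\Gamma$.

The two leaves of a pair lie in different $T^m$, so the paths from the root to them are edge-disjoint and form a closed trail in $\Gamma$. This trail uses $e_B$ exactly when the pair has a leaf in $B$. In particular, $\Gamma$ has no bridge.

Suppose that two edges $e_B$ and $e_{B'}$ form a cut. A closed trail uses both or neither, so the same pairs meet $B$ and $B'$. If $B$ and $B'$ were in the same $T^m$, they would have the same leaves, which is impossible. Hence $\pi$ maps the leaves of $B$ onto those of $B'$.

Since $\pi$ is not regular, some edge $e$ therefore lies in no cut of size two. Then $\Gamma-e$ is connected and has no bridge. Apply Lemma \ref{lm:graph} to $\Gamma-e$, with $o,o'$ the ends of $e$, with $\beta(i,j)=M_{ij}/\mu$, and with the extra weight $\sign(\mathrm{val}_i(\pi))$ at the root.
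\end{proof}

\subsection{Convergence rate and distribution of the iterates}
Below, $o(1)$ denotes a quantity that tends to zero as $\mu\to0$, uniformly in $N$, in $\vU$, and in the way that rules are assigned to coordinates.

\begin{theorem}[Linear convergence]\label{thm:conv}
Let all $F_i$ and $G_j$ belong to a fixed finite set of normalized rules, with $\EE(F_i')^2\le\lambda_1$ and $\EE(G_j')^2\le\lambda_2$. For each fixed $k$, iteration \eqref{iter} satisfies
\begin{equation}\label{rate}
\max\big\{\tn{\vz^{(2k+1)}-\vz^{(2k)}}^2,\ \tn{\vw^{(2k+1)}-\vw^{(2k)}}^2\big\}\le 2(\lambda_1\lambda_2)^k+o(1).
\end{equation}
Moreover, if $\psi_1,\ldots,\psi_N$ belong to a fixed finite set of rules, then
\begin{equation}\label{law}
\tn{\psi(\vz^{(k)},\vg)}^2=\frac1N\sum_{i=1}^N\EE\psi_i^2+o(1),
\end{equation}
and the same holds for $(\vw^{(k)},\vh)$.
\end{theorem}

Note that \eqref{rate} involves the mean square slopes of the rules. Their Lipschitz constants are larger, and in our applications they would give no contraction.

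\begin{proof}
Put $\vv^{(k)}:=[\vz^{(k)};\vw^{(k)}]$, and in this proof write $\vg$ for $[\vg;\vh]$ and $F$ for $[F;G]$. Then $\vv^{(k+1)}=\vM F(\vv^{(k)},\vg)$. We first introduce a polynomial version of this iteration and sum its regular pairings. Next we show that the resulting covariances contract. Finally we return to the original rules.

Part 1. Truncate the Hermite expansion of $F_i$ at a large total degree $D$ and rescale it to have unit second moment. This gives
$$
P_i(z,g)=\sum_{s+t\le D}\gamma_{i,st}H_s(z)H_t(g),\qquad \gamma_{i,00}=\gamma_{i,10}=0,\qquad\sum_{s,t} s!\,t!\,\gamma_{i,st}^2=1.
$$
There is $\epsilon_D$, tending to zero as $D\to\infty$, such that for all $i$
\begin{equation}\label{trunc}
\EE(F_i-P_i)^2\le\epsilon_D^2,\qquad \sum_{s,t} s\cdot s!\,t!\,\gamma_{i,st}^2=\EE(P_i')^2\le(1+\epsilon_D)\,\EE(F_i')^2.
\end{equation}
Define vectors of polynomials by
$$
Q^{(0)}:=\vv^{(0)},\qquad R_i^{(k)}:=\sum_{s,t}\gamma_{i,st}\big(Q_i^{(k)}\big)^sg_i^t,\qquad Q^{(k+1)}:=\vM R^{(k)},
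$$
and let $\tilde\vv^{(k)}:=\wick{Q^{(k)}}$. Because $\gamma_{i,00}=\gamma_{i,10}=0$, each $Q^{(k)}$ is a sum of branches. Their number, sizes, and weights are bounded in terms of $k$ and $D$.

A regular pairing permutes the leaf sets of the inner branches and preserves inclusion. Hence it matches the top-level branches in pairs, inner with inner and leaf with leaf. It then matches the children of two matched branches bijectively, and so on down the trees. Conversely, each such recursive matching is regular.

Let $\Sigma^{k,k'}_{ij}$ be the sum of the values of all regular pairings between the branches of $Q_i^{(k)}$ and those of $Q_j^{(k')}$. There is no regular pairing between a branch of $Q_i^{(k)}$ and $g_j$. The recursive description therefore gives $\Sigma^{0,0}=I$, $\Sigma^{0,k}=\Sigma^{k,0}=0$ for $k\ge1$, and
\begin{equation}\label{rec}
\Sigma^{k+1,k'+1}=\vM K^{k,k'}\vM,\qquad
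K^{k,k'}_{ij}=\sum_{s,t}s!\,t!\,\gamma_{i,st}\gamma_{j,st}\big(\Sigma_{ij}^{k,k'}\big)^s\,\delta_{ij}^{\,t},
\end{equation}
where $0^0=1$.

Part 2. If $\Sigma^{k,k}=I$, then $K^{k,k}=I$. So $\Sigma^{k,k}=I$ for all $k$. By induction and the Schur product theorem, every block matrix $(\Sigma^{k,k'})_{k,k'\le m}$ is positive semidefinite. In particular, $\omega_i^{(k)}:=\Sigma_{ii}^{k,k+1}\in[-1,1]$. On this interval $1-\omega^s\le s(1-\omega)$, so \eqref{trunc} and \eqref{rec} yield
$$
1-K_{ii}^{k,k+1}\le(1+\epsilon_D)\,\EE(F_i')^2\,\big(1-\omega_i^{(k)}\big).
$$
Let $\Delta_1^{(k)}$ and $\Delta_2^{(k)}$ be the averages of $1-\omega_i^{(k)}$ over the first and the last $N$ indices. Both equal $1$ at $k=0$. Conjugation by $\vM$ exchanges the traces of the two diagonal blocks. Hence
$$
\Delta_1^{(k+1)}\le(1+\epsilon_D)\lambda_2\Delta_2^{(k)},\qquad \Delta_2^{(k+1)}\le(1+\epsilon_D)\lambda_1\Delta_1^{(k)},
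$$
and so
\begin{equation}\label{contract}
\max\{\Delta_1^{(2k)},\Delta_2^{(2k)}\}\le(1+\epsilon_D)^{2k}(\lambda_1\lambda_2)^k.
\end{equation}

Consider a fixed product of Wick-ordered monomials in $Q_i^{(k)}$, $Q_i^{(k+1)}$, and $g_i$. By Lemma \ref{lm:reg}, its expectation \eqref{wick} equals the sum over regular pairings, up to an error whose magnitude has average $O(\mu)$ over $i$. By Part 1, the sum over regular pairings is exactly Wick's formula for three standard normal variables, the first two jointly normal with correlation $\omega_i^{(k)}$ and the third independent of them. This comparison has three consequences.
\begin{enumerate}
\item[(i)] The averages of $\EE(\tilde v_i^{(k+1)}-\tilde v_i^{(k)})^2$ over the two halves of the indices are $2\Delta_1^{(k)}+O(\mu)$ and $2\Delta_2^{(k)}+O(\mu)$.
\item[(ii)] $\tn{\wick{R^{(k)}}-P(\tilde\vv^{(k)},\vg)}^2=O(\mu)$. Indeed, expand the square, treating each factor $\tilde v_i^{(k)}$ or $g_i$ of $P_i$ as a separate Wick-ordered monomial. The Gaussian counterpart of the square is zero, since $\wick{z^sg^t}=H_s(z)H_t(g)$.
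\item[(iii)] Let $\Psi:\RR^2\to\RR$ be a fixed Borel function that is continuous almost everywhere and has polynomial growth. Uniformly over index sets $\mathcal I$,
$$\frac1N\sum_{i\in\mathcal I}\big(\EE\Psi(\tilde v_i^{(k)},g_i)-\EE\Psi\big)=o(1).$$
For polynomial $\Psi$ this is the comparison itself. In general, take a sequence with $\mu\to0$ along which $|\mathcal I|/N$ converges. The measures $N^{-1}\sum_{i\in\mathcal I}\mathrm{Law}(\tilde v_i^{(k)},g_i)$ converge in all moments to a multiple of the standard normal law. So they converge weakly, and $\Psi$ is uniformly integrable under them.
\end{enumerate}

Part 3. Let $\Lambda$ bound the Lipschitz constants of the $F_i$; it does not depend on $D$. Put $e_k:=\tn{\vv^{(k)}-\tilde\vv^{(k)}}$, so that $e_0=0$. We use the orthogonality of $\vM$, then (ii), and then (iii) with $\Psi=(F_i-P_i)^2$ for each of the finitely many rules:
$$
e_{k+1}=\tn{F(\vv^{(k)},\vg)-\wick{R^{(k)}}}\le\Lambda e_k+\tn{(F-P)(\tilde\vv^{(k)},\vg)}+o(1)\le\Lambda e_k+\sqrt2\,\epsilon_D+o(1).
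$$
Thus $e_k\le C_k\epsilon_D+o(1)$, with $C_k$ independent of $D$. Let $\mu\to0$ and then $D\to\infty$. Now \eqref{rate} follows from (i) and \eqref{contract}. Equation \eqref{law} follows from (iii) with $\Psi=\psi_i^2$ and the Lipschitz continuity of the $\psi_i$ in $z$.
\end{proof}

\section{Representation Guarantees}\label{sc:rep}
Theorem \ref{thm:conv} gives representations with a small mean square error. We first show that such an error can be removed by a few extra columns, and then choose the rules.

\subsection{Sparse correction}
\begin{lemma}[Partial coloring \cite{LM}]\label{lm:LM}
Let $\vv_1,\ldots,\vv_m\in\RR^s$, $\vx^0\in[-1,1]^s$, and $\tau_1,\ldots,\tau_m\ge0$ with $\sum_i e^{-\tau_i^2/16}\le s/16$. There is $\vx\in[-1,1]^s$ with at least $s/2$ entries equal to $\pm1$ such that $|\langle\vx-\vx^0,\vv_i\rangle|\le\tau_i\|\vv_i\|_2$ for all $i$.
\end{lemma}
In \cite{LM} the entries are within an arbitrarily small distance of $\pm1$; the form above follows by compactness.

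\begin{lemma}\label{lm:corr}
For each $\epsilon\in(0,1)$ there is $C_\epsilon$ with the following property. For every orthogonal $\vU$ and every $\ve\in\RR^N$, some $\vc$ satisfies $\|\vc\|_0\le\epsilon N$ and $\|\ve-\vU\vc\|_\infty\le C_\epsilon\|\ve\|_2/\sqrt N$.
\end{lemma}
\begin{proof}
Start with $\vc=\vU^\top\ve$. Suppose that $s:=\|\vc\|_0>\epsilon N$. Let $\vv_i:=(U_{ij}c_j)_{j:c_j\ne0}$, omitting zero vectors, so that $\sum_i\|\vv_i\|_2^2=\|\vc\|_2^2$. Put $\tau:=16\|\vc\|_2/\sqrt s$ and $\tau_i:=\tau/\|\vv_i\|_2$. Since $e^{-t}\le1/t$, we have $\sum_ie^{-\tau_i^2/16}\le16\|\vc\|_2^2/\tau^2=s/16$.

Take $\vx$ from Lemma \ref{lm:LM} with $\vx^0=\mathbf 0$. After changing the sign of $\vx$ if necessary, at least $s/4$ of its entries are $-1$. Replace each nonzero $c_j$ by $(1+x_j)c_j$. The support now has size at most $3s/4$, the norm $\|\vc\|_2$ has at most doubled, and each entry of $\vU\vc$ has moved by at most $\tau$. At most $L:=\lceil\log_{4/3}(1/\epsilon)\rceil$ such steps are needed, so $C_\epsilon=16\cdot2^L/\sqrt\epsilon$ works.
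\end{proof}

\subsection{Arbitrary sign vectors}
To make $\va-\vU\hat\va$ small in \eqref{resid}, the means of the column rules must follow $\vU^\top\vf$. We know only the Euclidean norm of this vector. So we need a column rule for every mean $b$, whose probability of being nonzero is bounded by an affine function of $b^2$.

\begin{lemma}\label{lm:rules}
For every $b\in\RR$ there is a rule $y_b=S(z)/q+\zeta$, where the clipped shrinkage $S$ and the shift $\zeta$ depend on $g$, such that always $q\ge0.368$ and
$$
\EE y_b=b,\qquad\EE y_b'=1,\qquad \Var y_b=1.413,\qquad\PP(y_b\ne0)\le0.376+0.2\,b^2.
$$
For $|b|\ge1.775$, the rule $y_b-b$ does not depend on $b$.
\end{lemma}
\begin{proof}
The table lists six functions $y=S/q$ and, in its last line, the function $y=z+1.775$. The entries are the formulas \eqref{mom} rounded to four decimals.
\begin{center}
\begin{tabular}{rrr|ccccc}
$l$&$r$&$u$&$q$&$b=\EE y$&$\Var y$&$\PP(y\ne0)$&$0.37+0.2b^2$\\ \hline
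$-0.9$&$0.9$&$\infty$&0.3681&0&1.3825&0.3681&0.3700\\
$-1.25$&$0.6$&$2.3$&0.3692&0.3099&1.3766&0.3799&0.3892\\
$-1.7$&$0.3$&$1.8$&0.3907&0.5994&1.3600&0.4267&0.4419\\
$-\infty$&$0$&$1.2$&0.3849&0.8907&1.3502&0.5000&0.5287\\
$-\infty$&$-0.3$&$0.7$&0.3759&1.1275&1.2775&0.6179&0.6243\\
$-\infty$&$-0.65$&$0.4$&0.3976&1.4461&1.2575&0.7422&0.7882\\
$0$&$0$&$\infty$&1&1.775&1&1&1.0001
\end{tabular}
\end{center}
In every line, $q\ge0.368$, $\EE y'=1$, $\Var y\le1.385$, and $\PP(y\neq0)\le0.37+0.2b^2$. The same is true of $y=z+b$ for all $b\ge1.775$. Consecutive means in the table differ by less than $1/3$.

For $0\le b<1.775$, write $b=(1-t)b_0+tb_1$ with consecutive means $b_0,b_1$ and $t\in[0,1]$. Use $g$ to select the two corresponding functions with probabilities $1-t$ and $t$. Since
$$(1-t)b_0^2+tb_1^2=b^2+t(1-t)(b_1-b_0)^2\le b^2+\tfrac1{36},$$
the mixture has variance at most $1.385+\frac1{36}<1.413$, and it is nonzero with probability at most $0.3756+0.2b^2$.

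For every $b\ge0$, now add a symmetric three-valued function of $g$ that is independent of the selection and is nonzero with probability $10^{-4}$. Choose its magnitude so that the variance becomes exactly $1.413$, using the same function for all $b\ge1.775$. For $b\le-1.775$, put $y_b:=y_{|b|}+2b$. For $-1.775<b<0$, put $y_b(z,g):=-y_{|b|}(-z,g)$; we count the reflection $-S(-z)$, which has the same $q$, as a clipped shrinkage too.
\end{proof}

\begin{theorem}[All sign vectors]\label{thm:all}
There are absolute constants $\mu_0>0$ and $C$ such that the following holds. If $\vU\in\RR^{N\times N}$ is orthogonal and $\mu\le\mu_0$, then for every $\vf\in\{-1,1\}^N$ there is $\vc$ with
$$
\|\vc\|_0\le0.45N\qquad\text{and}\qquad 1\le f_i(\vU\vc)_i\le C\quad\text{for all }i.
$$
\end{theorem}
\begin{proof}
Put $\kappa=\epsilon=0.0004$ and $\eta:=\kappa/(404\,C_\epsilon)$. We choose the rules, run the iteration, and then apply Lemma \ref{lm:corr}.

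Part 1. Let $\theta:=0.35$, $d_1:=\Phi(\theta)=0.6368\ldots$, and $d_2^2:=d_1^2/0.413=0.9819\ldots$. The Gaussian Poincar\'e inequality gives $\Var(z+\theta)_+\le d_1<d_1^2+d_2^2$. Let $\xi=\xi(g)$ equal $\kappa+\kappa/p$ with probability $p$ and $\kappa$ otherwise. Its mean is $2\kappa$ and its variance is $\kappa^2(1/p-1)$. We can therefore choose $p$ so that
$$X_i:=f_i\big((f_iz+\theta)_++\xi\big)$$
has variance $d_1^2+d_2^2$. Then $f_iX_i\ge\kappa$ and $\va=m\vf$, where $m=J_1(-0.35)+2\kappa<0.599$.

Let $b_j:=m(\vU^\top\vf)_j/d_2$, rounded toward zero to a multiple of $\eta$, and let $Y_j:=d_2y_{b_j}$. Then $\Var Y_j=1.413\,d_2^2=d_1^2+d_2^2$, so \eqref{balance} holds. The rules $F_i$ and $G_j$ lie in a finite set that does not depend on $N$, $\vU$, or $\vf$. With $q_0=0.368$ we have $d_1+q_0>1$, so $\lambda_1\lambda_2<1$ by \eqref{factor}. Moreover, $\|\va-\vU\hat\va\|_2\le\eta\sqrt N$. Since $\|\vU^\top\vf\|_2^2=N$,
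\begin{equation}\label{count}
\frac1N\sum_j\big(0.376+0.2\,b_j^2\big)\le0.376+0.2\,\frac{m^2}{d_2^2}<0.4491.
\end{equation}

Part 2. Fix $k$ with $(d_1+d_2)\sqrt{2(\lambda_1\lambda_2)^k}<\eta$, and fix $R\ge\kappa$ with $\EE(|X_i|-R)_+^2<\eta^2$. Let $\vc:=Y(\vw^{(2k)},\vh)$, and let $\vy$ be the projection of $X(\vz^{(2k)},\vg)$ onto $[-R,R]^N$. We combine \eqref{resid}, \eqref{rate}, and \eqref{law} with $\psi_i=(|X_i|-R)_+$. For sufficiently small $\mu$, they give
$$
\tn{\vU\vc-\vy}\le3\eta.
$$

Next we count the nonzeros of $\vc$. For fixed $g$, the function $Y_j(\cdot,g)$ is monotone, so its zero set is an interval. Hence there is a rule $\psi_j$ that equals $1$ wherever $Y_j\ne0$ and has $\EE\psi_j^2\le0.376+0.2b_j^2+10^{-4}$. When $|b_j|\ge1.775$ we take $\psi_j=1$, so only finitely many such rules are needed. By \eqref{law} and \eqref{count}, $\EE\|\vc\|_0\le0.4493N$ for sufficiently small $\mu$.

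By Markov's inequality, $\|\vc\|_0\le0.4496N$ has probability more than $1/2000$, while $\|\vU\vc-\vy\|_2>200\eta\sqrt N$ has probability less than $1/4000$. So, with probability at least $1/4000$,
\begin{equation}\label{approx}
\|\vc\|_0\le0.4496N,\qquad\|\vU\vc-\vy\|_2\le200\eta\sqrt N,\qquad\kappa\le f_iy_i\le R\ \text{ for all }i.
\end{equation}

Part 3. Fix an outcome that satisfies \eqref{approx}. Lemma \ref{lm:corr}, applied to $\ve=\vy-\vU\vc$, gives $\vc'$ with $\|\vc'\|_0\le0.0004N$ and $\|\vy-\vU(\vc+\vc')\|_\infty\le\kappa/2$. The vector $\frac2\kappa(\vc+\vc')$ has the required properties with $C=2R/\kappa+1$.
\end{proof}

\subsection{Typical sign vectors}
A random $\vf$ can be generated by the vector $\vg$ of the iteration. All means then vanish, and ordinary soft thresholding can be used in every column.

\begin{theorem}[Almost all sign vectors]\label{thm:most}
There are absolute constants $\mu_0,c_0>0$ and $C$ such that the following holds. If $\vU\in\RR^{N\times N}$ is orthogonal and $\mu\le\mu_0$, then for all but an $e^{-c_0N}$ fraction of $\vf\in\{-1,1\}^N$ there is $\vc$ with
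$$
\|\vc\|_0\le0.25N\qquad\text{and}\qquad 1\le f_i(\vU\vc)_i\le C\quad\text{for all }i.
$$
\end{theorem}
\begin{proof}
Keep $\kappa$, $\epsilon$, and $\eta$ from the last proof. Let $\vf:=\sign(\vg)$, which is uniformly distributed, and let $\theta:=0.69$. Give every row the rule
$$
X(z,g):=\sign(g)\big((\sign(g)z+\theta)_++\kappa\big).
$$
Then $\EE X=0$ and $d_1=\Phi(\theta)=0.7549\ldots$. Define $d_2>0$ by $d_2^2:=\EE X^2-d_1^2$. From $J_2(-0.69)=1.3312\ldots$ and $J_1(-0.69)<1$, we get $0.76<d_2^2<0.763$.

Let $S$ be soft thresholding at $1.16$. By \eqref{mom}, $q=\PP(S\ne0)=0.2460\ldots$ and $\EE S^2/q^2<1.733$. Since $0.733\,d_2^2<0.56<d_1^2$, the variance of $d_2S/q$ is less than $d_1^2+d_2^2$. Give every column the rule $Y:=d_2S/q+\zeta$, where $\zeta=\zeta(g)$ is symmetric, is nonzero with probability $10^{-4}$, and supplies the missing variance. Now \eqref{balance} and \eqref{lam} hold with $q_0=q$, and $\va=\hat\va=\mathbf 0$. Also $d_1+q>1$, so $\lambda_1\lambda_2<1$.

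Part 2 of the last proof applies, with new constants $k$ and $R$, and gives $\EE\|\vc\|_0\le0.2465N$. Call $\vf$ \emph{good} if some $\vc$ and $\vy$ satisfy \eqref{approx} with $0.248$ in place of $0.4496$. The same use of Markov's inequality shows that at least a $1/4000$ fraction of all $\vf$ are good.

Apply the bounded differences inequality to the Hamming distance from the set of good vectors. This distance has mean $O(\sqrt N)$, and it exceeds $(\eta/R)^2N$ with probability at most $e^{-c_0N}$; here $N\ge\mu^{-2}$ is large. Changing the signs of at most $(\eta/R)^2N$ entries moves $\vy$ by at most $2\eta\sqrt N$. So every $\vf$ within this distance of a good vector has $\vc$ and $\vy$ with $\|\vc\|_0\le0.248N$, $\|\vU\vc-\vy\|_2\le202\eta\sqrt N$, and $\kappa\le f_iy_i\le R$. As $202\eta C_\epsilon=\kappa/2$, Part 3 of the last proof finishes the argument.
\end{proof}

\subsection{Boolean functions}
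\begin{theorem}[Threshold density]\label{thm:bool}
For all sufficiently large $n$, every $f:\{-1,1\}^n\to\{-1,1\}$ is sign-represented by a polynomial with at most $0.45\cdot2^n$ monomials. For all but an $\exp(-c_02^n)$ fraction of the functions, $0.25\cdot2^n$ monomials suffice. In both cases the coefficients can be taken to be integers whose magnitudes sum to $O(2^n)$.
\end{theorem}
\begin{proof}
The first two claims are Theorems \ref{thm:all} and \ref{thm:most} for the Walsh--Hadamard matrix. The vector $\vc$ in those theorems has $\|\vc\|_1\le\sqrt N\|\vU\vc\|_2\le CN$.

We round $K\vc$, for a constant $K$, by Spencer's method. Suppose that $s\ge1$ entries are not integers. Map the interval between the two integers adjacent to each of them onto $[-1,1]$. Apply Lemma \ref{lm:LM} to the rows of $\vU$ restricted to these entries, with $\tau_i=4\sqrt{\ln(16N/s)}$. At least half of the entries become integers, and the image under $\vU$ moves by at most $2\sqrt{(s/N)\ln(16N/s)}$ in each coordinate. Since $s$ at least halves each time, these movements sum to at most an absolute constant $K_0$. With $K=K_0+1$, the final integer vector still represents $f$. Its support has not grown, and its $\ell_1$ norm is at most $(KC+1)N$.
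\end{proof}

\begin{remark}
The order $2^n$ for the sum of the coefficients cannot be improved, because almost every function needs $0.11\cdot2^n$ monomials. For large $n$, the largest threshold density now lies between $0.11\cdot2^n$ and $0.45\cdot2^n$, and the typical density lies between $0.11\cdot2^n$ and $0.25\cdot2^n$. We do not determine the exact constants, and we have not estimated how large $n$ must be.
\end{remark}

\end{document}
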